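\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\Cr}{C^*_r}
\newcommand{\Zst}{\mathcal{Z}}
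\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\title[Selflessness for FC-hypercentral groups and extensions]{Selflessness for twisted group $C^*$-algebras of FC-hypercentral groups and their extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a twisted group $C^*$-algebra $\Cr(G,\sigma)$ of a countably infinite FC-hypercentral group is selfless if and only if Kleppner's condition holds, as conjectured by Omland. In particular, all simple twisted group $C^*$-algebras of countably infinite nilpotent groups are $\Zst$-stable. The proof establishes strict comparison by induction along the FC-hypercenter, and it also applies to non-amenable groups. Let $H$ be a normal subgroup of a countable group $G$ with exact quotient. If $\Cr(H,\sigma)$ is selfless, or if it is not subhomogeneous and $H$ lies in the FC-hypercenter, then $\Cr(G,\sigma)$ is selfless as soon as it is simple with a unique tracial state. We also extend Omland's characterization of selfless inclusions from amenable groups to all such extensions with exact quotient.
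\end{abstract}

\maketitle

\section{Introduction}

Robert \cite{Robert} calls a tracial $C^*$-probability space \emph{selfless} when its ultrapower contains a second copy of it in reduced free position with respect to the diagonal one. For infinite-dimensional algebras this amounts to simplicity, uniqueness of the tracial state, and strict comparison \cite{Robert,RobertSC}. For a reduced twisted group $C^*$-algebra $\Cr(G,\sigma)$, the first two properties can often be read off from $(G,\sigma)$, and the question is whether the third follows from them.

FC-hypercentral groups, which include all virtually nilpotent groups, are a natural test class. For these groups B\'edos and Omland \cite{BOFC} showed that Kleppner's condition is equivalent both to simplicity and to uniqueness of the trace. Omland \cite[Theorem~1]{Omland} proved that it is equivalent to selflessness in three subclasses: the virtually abelian groups, the finitely generated ones, and the locally finite ones. He conjectured the same for the whole class. His proofs go through finitely generated subgroups, using finite nuclear dimension \cite{EW}, $\Zst$-stability \cite{EV}, or slow dimension growth, and they leave open the case of two-step nilpotent groups. Our first result proves the conjecture.

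\begin{mainthm}\label{t:main}
For a countably infinite FC-hypercentral group $G$ and a two-cocycle $\sigma$ on $G$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Cr(G,\sigma)$ is selfless;
\item[(ii)] Kleppner's condition holds for $(G,\sigma)$.
\end{itemize}
They imply that $\Cr(G,\sigma)$ is $\Zst$-stable, with nuclear dimension zero or one. If $G$ is moreover hypercentral, for instance nilpotent, then the value zero occurs exactly when $G$ is a torsion group.
\end{mainthm}

We make no attempt to bound the dimension of finitely generated stages. Instead we show, for larger and larger normal subgroups $H$, that positive elements of $\Cr(H,\sigma)$ are compared by the trace \emph{inside} $\Cr(G,\sigma)$. Once this is known for $H$, errors of small trace in $\Cr(H,\sigma)$ are harmless, so the next step can be carried out with coefficients in the von Neumann algebra of $H$. That step adjoins a single unitary. If the unitary acts aperiodically, we use Rokhlin towers. If it acts by an inner automorphism, it contributes a circle, and Kleppner's condition lets us rotate short arcs of this circle into disjoint positions.

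The induction only requires $G$ to be exact. Combining it with Popa's free independence theorem \cite{Popa}, we can pass from a normal subgroup to the whole group.

\begin{mainthm}\label{t:ext}
Let $\sigma$ be a two-cocycle on a countable group $G$, and let $H\trianglelefteq G$ be such that $G/H$ is exact. Assume one of the following:
\begin{itemize}
\item[(a)] $H$ lies in the FC-hypercenter of $G$ and $\Cr(H,\sigma)$ is not subhomogeneous;
\item[(b)] $\Cr(H,\sigma)$ is selfless.
\end{itemize}
Then $\Cr(G,\sigma)$ is selfless if and only if it is simple and has a unique tracial state.
\end{mainthm}

Case (b) has content for trivial $\sigma$ as well, see Corollary~\ref{c:untwisted}. The closest earlier result there is Bell's theorem on subgroups of finite index \cite{Bell}. Other criteria for selflessness of crossed products are given in \cite{BellCP,Flores,Toyota}. Our last result was proved for amenable $G$ in \cite[Theorem~2]{Omland}, by means of equivariant $\Zst$-stability.

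\begin{mainthm}\label{t:incl}
Let $\sigma$ be a two-cocycle on a countable group $G$, and let $H$ be an infinite normal subgroup such that $G/H$ is exact. The inclusion $\Cr(H,\sigma)\subseteq\Cr(G,\sigma)$ is selfless if and only if $\Cr(H,\sigma)$ is selfless and the relative Kleppner condition holds.
\end{mainthm}

Several ideas are borrowed. Solving a problem in a tracial ultrapower and then absorbing the error is the strategy of \cite{MS,KR}. Transferring comparison from a subalgebra that supplies both lower bounds and bounds for errors is familiar from Phillips's large subalgebras \cite{Phillips}, and is done at finite index in \cite[Theorem~C]{Bell}. Cutting an element into equal pieces that are then translated separately is in the spirit of Naryshkin's extension theorem \cite{Naryshkin}. Popa's theorem was used to prove selflessness by Robert \cite{RobertSC}, and our proof of Theorem~\ref{t:incl} is a relative version of his argument.

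\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a countable discrete group, $\sigma$ is a normalized $\T$-valued two-cocycle, and $\lambda$ is the left regular $\sigma$-representation. For $H\leq G$ we put
\[
A(H)=\Cr(H,\sigma),\qquad M(H)=W^*(H,\sigma),
\]
viewed as subalgebras of $A=A(G)$ and $M=M(G)$. The group $G$ acts on $A$ and $M$ by $\alpha_g=\Ad\lambda(g)$. If $H$ is infinite, then $M(H)$ is diffuse, since it contains unitaries tending weakly to zero. We fix a free ultrafilter $\omega$ on $\N$ and write $M^\omega$ for the tracial ultrapower and $A_\omega$ for the norm ultrapower. The canonical trace is denoted by $\tau$, as are its extensions to ultrapowers and its \emph{unnormalized} extensions to matrices. For a positive matrix $a$ over $M$ we put $d(a)=\tau(\supp a)$.

\begin{definition}[\cite{Kleppner,BOIrr}]
Let $H\leq G$. The \emph{relative Kleppner condition} requires that for each $g\in G\setminus\{1\}$ with finitely many $H$-conjugates, some $h\in H$ satisfies $gh=hg$ and $\sigma(g,h)\neq\sigma(h,g)$. For $H=G$ this is \emph{Kleppner's condition}.
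\end{definition}

A look at Fourier coefficients shows that the relative condition is equivalent to $M(H)'\cap M=\C$. Thus Kleppner's condition says that $M$ is a factor. It holds whenever $A$ is simple.

Let $FC(G)$ be the subgroup of elements with finitely many conjugates. Starting from $F_0=\{1\}$, define $F_{\beta+1}/F_\beta=FC(G/F_\beta)$ and take unions at limit ordinals. The union of all $F_\beta$ is an amenable normal subgroup, the \emph{FC-hypercenter}, and $G$ is \emph{FC-hypercentral} if it equals this subgroup. Using centers in place of FC-centers defines \emph{hypercentral} groups. If $G$ is FC-hypercentral and Kleppner's condition holds, then $A$ is simple with a unique tracial state \cite[Theorem~3.1]{BOFC}.

Amenable groups are exact, and exactness passes to subgroups, extensions, and quotients by amenable normal subgroups, see \cite{BrownOzawa}. Reduced twisted crossed products by an exact group preserve short exact sequences \cite{Exel}.

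The symbol $\precsim$ denotes Cuntz subequivalence, taken \emph{in $A$} unless another algebra is named. We use the following facts without comment, see \cite{Rordam}. We have $a+b\precsim a\oplus b$, with equivalence if $ab=0$. If $a\leq b+\eps1$, then $(a-\eps)_+\precsim b$. Finally, $a\precsim b$ holds if and only if $(a-\eps)_+\precsim b$ for all $\eps>0$, and then each $(a-\eps)_+$ is subequivalent to $(b-\delta)_+$ for some $\delta>0$. \emph{Strict comparison} means that $d(a)<d(b)$ implies $a\precsim b$ for all $a,b\in\Mat_\infty(A)_+$.

\begin{definition}[\cite{Robert,HKEPR}]
The inclusion $A(H)\subseteq A$ is \emph{selfless} if, for some $C^*$-probability space $C\neq\C$ with faithful GNS representation, the diagonal map $A\to A_\omega$ extends to a state-preserving embedding of the reduced free product $A\star C$ that maps $C$ into $A(H)_\omega$. The algebra $A$ is \emph{selfless} if this holds for $H=G$.
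\end{definition}

\begin{theorem}[{\cite[Theorem~3.1]{Robert}, \cite[Theorem~1.1]{RobertSC}}]\label{t:robert}
A unital $C^*$-algebra with a faithful tracial state is selfless if and only if it is infinite-dimensional and simple, has no other tracial state, and has strict comparison with respect to its trace.
\end{theorem}

\section{Comparison relative to a subgroup}\label{sec:relative}

\begin{definition}
Let $H\leq K\leq G$.
\begin{itemize}
\item[(i)] $H$ has \emph{comparison} if $a\precsim b$ for all $a,b\in\Mat_\infty(A(H))_+$ with $d(a)<d(b)$.
\item[(ii)] $H$ has \emph{small comparison} if for every nonzero $b\in A(H)_+$ there is $\delta>0$ such that $a\precsim b$ for all $a\in\Mat_\infty(A(H))_+$ with $d(a)<\delta$.
\item[(iii)] $H$ \emph{controls} $K$ if there is $\kappa>0$ such that for all $a\in\Mat_\infty(A(K))_+$ and $\eps>0$ there is $s\in\Mat_\infty(A(H))_+$ with
\[
(a-\eps)_+\precsim s\quad\text{and}\quad d(s)\leq\kappa d(a)+\eps.
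\]
\end{itemize}
\end{definition}

Comparison passes to subgroups and implies small comparison. In (ii) we may allow $b$ to be a nonzero positive matrix, by passing to a diagonal entry. Control is transitive, by the facts on Cuntz subequivalence recalled above.

\begin{lemma}\label{l:easy}
\leavevmode
\begin{itemize}
\item[(i)] The union of a chain of subgroups with comparison has comparison.
\item[(ii)] If $H$ has finite index in $K$, then $H$ controls $K$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $a,b$ be positive matrices over the algebra of the union with $d(a)<d(b)$, and let $\eps>0$ be so small that $d((b-2\eps)_+)>d(a)$. Choose positive $a',b'$ over the algebra of one member of the chain, at distance less than $\eps$ from $a,b$. Then $(a-2\eps)_+\precsim(a'-\eps)_+\precsim a$, and likewise for $b$. Hence $d((a'-\eps)_+)<d((b'-\eps)_+)$, and so $(a-2\eps)_+\precsim b$.

(ii) Let $g_1,\dots,g_m$ represent $K/H$, and let $E\colon A(K)\to A(H)$ be the canonical expectation. The map $\Phi(x)=[E(\lambda(g_i)^*x\lambda(g_j))]_{i,j}$ is a $*$-homomorphism into $\Mat_m(A(H))$ with $\tau\circ\Phi=m\tau$. Moreover $mx=w\Phi(x)w^*$ for the row $w=(\lambda(g_i))_i$. At every matrix level we get $a\precsim\Phi(a)$ and $d(\Phi(a))=md(a)$.
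\end{proof}

We next explain how to use von Neumann algebraic coefficients. Let $H\trianglelefteq K\leq G$ with $K/H$ exact, and write $A(K)$ as a reduced twisted crossed product of $A(H)$ by $K/H$. Letting $K/H$ act coordinatewise, put
\[
\widetilde B=\ell^\infty(\N,A(H))\rtimes_rK/H,\qquad
B(H,K)=C^*(M(H)^\omega,\lambda(K))\subseteq M^\omega.
\]
Both algebras contain $A(K)$, and the coordinate maps give $*$-homomorphisms $\rho_k\colon\widetilde B\to A(K)$ fixing $A(K)$. The expectation of $M^\omega$ onto $M(H)^\omega$ is faithful and kills $\lambda(g)$ for $g\notin H$, so $B(H,K)=M(H)^\omega\rtimes_rK/H$. By Kaplansky's density theorem, $M(H)^\omega$ is the quotient of $\ell^\infty(\N,A(H))$ by $J=\{(x_k):\lim_\omega\|x_k\|_2=0\}$. Exactness therefore gives a surjection
\begin{equation}\label{e:exact}
\pi\colon\widetilde B\to B(H,K)\quad\text{with}\quad\ker\pi=\overline{\operatorname{span}}\,J\lambda(K).
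\end{equation}

\begin{lemma}\label{l:transfer}
Let $H\trianglelefteq K\leq G$ with $K/H$ exact. Let $a,b\in\Mat_\infty(A(K))_+$, and let $r\in\Mat_\infty(M(H)^\omega)$ be a projection with $a\precsim b\oplus r$ in $B(H,K)$. For every $\eps>0$ there is $s\in\Mat_\infty(A(H))_+$ with $(a-\eps)_+\precsim b\oplus s$ and $d(s)<\tau(r)+\eps$.
\end{lemma}

\begin{proof}
Lift $r$ to a sequence $\tilde r=(r_k)$ of positive contractions. After replacing $\tilde r$ by $(2\tilde r-1)_+$ we have $\lim_\omega d(r_k)=\tau(r)$. Put $\eta=\eps/3$. By \eqref{e:exact} there are a matrix $x$ over $\widetilde B$ and a finite sum $y=\sum_{g\in S}y_g\lambda(g)$, with each $y_g$ a matrix over $J$, such that
\[
\|a-x^*(b\oplus\tilde r)x-y-y^*\|<\eta.
\]
The positive matrix $t=(t_k)=\eta^{-1}|S|\sum_gy_gy_g^*$ has entries in $J$, and $y+y^*\leq\eta+\eta^{-1}yy^*\leq\eta+t$. Thus
\[
a\leq x^*(b\oplus\tilde r)x+(t-\eta)_++\eps.
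\]
Applying $\rho_k$ gives $(a-\eps)_+\precsim b\oplus r_k\oplus(t_k-\eta)_+$. Since $d((t_k-\eta)_+)\leq\tau(t_k)/\eta$ tends to zero along $\omega$, we can take $s=r_k\oplus(t_k-\eta)_+$ for a suitable $k$.
\end{proof}

The following is Hopf's exhaustion argument.

\begin{lemma}\label{l:hopf}
Let $P\subseteq M$ be a von Neumann subalgebra, and let $\cV$ be a set of partial isometries in $\Mat_n(M)$ whose initial and final projections lie in $\Mat_n(P)$. Let $p,q\in\Mat_n(P)$ be projections with $\tau(p)\leq\tau(q)$. Suppose that for all nonzero projections $p'\leq p$ and $q'\leq q$ in $\Mat_n(P)$, some nonzero $v\in\cV$ satisfies $v^*v\leq p'$ and $vv^*\leq q'$. Then for every $\eta>0$, some finite sum $v$ of elements of $\cV$ is a partial isometry with $v^*v\in\Mat_n(P)$, $v^*v\leq p$, $vv^*\leq q$, and $\tau(p-v^*v)<\eta$.
\end{lemma}

\begin{proof}
Take a maximal family of nonzero elements of $\cV$ with orthogonal initial projections under $p$ and orthogonal final projections under $q$. It exhausts $p$ or $q$, and hence exhausts $p$ because $\tau(p)\leq\tau(q)$. Sum over a large finite subfamily.
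\end{proof}

\begin{lemma}\label{l:upgrade}
Assume Kleppner's condition, and let $L\trianglelefteq G$ with $G/L$ exact. If $L$ is finite or has small comparison, then $L$ has comparison.
\end{lemma}

\begin{proof}
Put $P=M(L)$. Since $M$ is a factor, $G$ acts ergodically on $Z(P)$. So for nonzero projections $p',q'\in\Mat_n(P)$ there is $g$ such that the central supports of $\alpha_g(p')$ and $q'$ are not orthogonal. It follows that Lemma~\ref{l:hopf} applies to the set of partial isometries in $\bigcup_g\Mat_n(P)\lambda(g)$. If $L$ is finite, then positive matrices over $A(L)=P$ are Cuntz equivalent to their supports, and $v^*v=p$ once $\eta$ is small. This settles the finite case.

Let $L$ be infinite and $a,b\in\Mat_n(A(L))_+$ with $d(a)<d(b)$. The hereditary subalgebra of $\Mat_n(A(L))$ generated by $b$ is infinite-dimensional, because its weak closure is diffuse. It therefore contains infinitely many orthogonal positive elements of norm one, and one of them, say $c$, has $d(c)<d(b)-d(a)$. Put
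\[
h=\min(2c,1),\qquad b_0=(c-\tfrac12)_+,\qquad b_1=(1-h)b(1-h).
\]
Then $b_0\neq0$ and $b_0b_1=0$, so $b_0\oplus b_1\precsim b$. Also $d(b_1)\geq d(b)-d(c)>d(a)$. Let $\delta$ be given by small comparison for $b_0$.

Choose $t>0$ such that $q=\chi_{(t,\infty)}(b_1)$ has trace greater than $d(a)$. Lemma~\ref{l:hopf} with $p=\supp a$ gives a projection $r=p-v^*v$ with $\tau(r)<\delta/2$ and
\[
a\precsim p\precsim q\oplus r\precsim b_1\oplus r\quad\text{in }B(L,G).
\]
For $\eps<\delta/2$, Lemma~\ref{l:transfer} now yields $(a-\eps)_+\precsim b_1\oplus s\precsim b_1\oplus b_0\precsim b$.
\end{proof}

Let $H\leq L$ be normal subgroups of a group $\Gamma\leq G$. We call $A(L)$ \emph{$\Gamma$-simple} if it has no nontrivial $\Gamma$-invariant closed ideal. In that case $A(H)$ is $\Gamma$-simple too. Indeed, an invariant ideal $I$ of $A(H)$ generates the invariant ideal $\overline{\operatorname{span}}\,I\lambda(L)$ of $A(L)$, which the canonical expectation maps into $I$.

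\begin{lemma}\label{l:below}
Let $H\leq L$ be infinite normal subgroups of $\Gamma\leq G$, and let $A(L)$ be $\Gamma$-simple. Assume one of the following:
\begin{itemize}
\item[(a)] $L/H\subseteq FC(\Gamma/H)$;
\item[(b)] $A(H)$ has an infinite-dimensional irreducible representation.
\end{itemize}
Then for each nonzero $b\in A(L)_+$ there is a nonzero $c\in A(H)_+$ with $c\precsim b$. Consequently, if $H$ has small comparison and controls $L$, then $L$ has small comparison.
\end{lemma}

\begin{proof}
Put $C=A(H)$. Choose a pure state $\varphi$ on $C$, with infinite-dimensional GNS representation $\pi_\varphi$ in case (b). Its support $p\in C^{**}\subseteq A^{**}$ satisfies $pxp=\varphi(x)p$ for $x\in C^{**}$.

There are unitaries $v_n\in\U(C)\lambda(\Gamma)$, lying in $\U(C)$ in case (b), such that the projections $p_n=v_npv_n^*\in C^{**}$ are pairwise orthogonal. If $\pi_\varphi$ is infinite-dimensional, this follows from Kadison's transitivity theorem. Otherwise the class of $\pi_\varphi$ has an infinite $\Gamma$-orbit, since the kernels along a finite orbit would intersect in a proper invariant ideal of finite codimension. We then choose $v_n\in\lambda(\Gamma)$ giving inequivalent translates of $\pi_\varphi$.

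We need two properties of this sequence. First,
\begin{equation}\label{e:off}
\|pxv_np\|\to0\qquad(x\in A(\Gamma)).
\end{equation}
It suffices to consider $x\in C\lambda(g)$ with $g\in\Gamma$. Then $xp_nx^*\in C^{**}$, and $\|pxv_np\|^2=\varphi(xp_nx^*)$ is summable in $n$.

Second, the sequence $(pv_n^*yv_np)_n$ is relatively compact in norm for every $y\in A(L)$. Again it suffices to consider $y\in C\lambda(g)$ with $g\in L$. Each space $pC\lambda(k)p$ with $k\in\Gamma$ has dimension at most one, because any two of its elements $x,x'$ satisfy $xx^*\in\C p$ and $x^*x'\in\C p$. The element $v_n^*yv_n$ lies in some $C\lambda(k)$ with $kH$ conjugate to $gH$, and with $kH=gH$ in case (b). In both cases only finitely many cosets occur, so the sequence is bounded in a finite-dimensional space.

By $\Gamma$-simplicity there are $x_1,\dots,x_m\in A(L)\lambda(\Gamma)$ with $\sum_ix_i^*bx_i\geq1$. Each summand lies in $A(L)$. Passing to a subsequence, we may assume that $pv_n^*x_i^*bx_iv_np$ converges for each $i$. The limits have sum at least $p$. Choose $n_1<\dots<n_m$ successively and large enough. Then \eqref{e:off} makes the cross terms small, and $x=\sum_ix_iv_{n_i}$ satisfies
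\[
px^*bxp\geq\tfrac34p.
\]

We finish by excision, as in \cite{AAP}. Since $C$ is separable and $\varphi$ is pure, there is a positive contraction $h\in C$ such that $\varphi$ is the only state on $C$ with value $1$ at $h$. A state $\psi$ on $A$ with $\psi(h)=1$ has $\psi(p)=1$, and hence $\psi(x^*bx)\geq3/4$. By compactness there is $t\in(0,1)$ such that $\psi(h)\geq t$ implies $\psi(x^*bx)\geq1/2$. Put $c=(h-t)_+\neq0$. Testing on states of the form $\psi(c\,\cdot\,c)/\psi(c^2)$ gives $cx^*bxc\geq c^2/2$. Thus $c\precsim b$.

For the last assertion, let $\delta$ be given by small comparison of $H$ for $c$, and let $\kappa$ be the control constant. If $a\in\Mat_\infty(A(L))_+$ and $d(a)<\delta/\kappa$, then $(a-\eps)_+\precsim c\precsim b$ for all small $\eps$.
\end{proof}

\section{FC-hypercentral groups}\label{sec:fc}

The aim of this section is the following result.

\begin{proposition}[The FC-hypercenter]\label{p:fc}
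If $G$ is exact and $A$ is simple, then the FC-hypercenter of $G$ has comparison.
\end{proposition}

We begin with an approximation on the circle, whose length we normalize to one. For $N\geq3$, let $I_1,\dots,I_N$ be the open arcs of length $2/N$ centered at the $N$th roots of unity. Let $h_1,\dots,h_N$ be a continuous partition of unity with $h_l=0$ off $I_l$. Let $P$ be a von Neumann algebra with a faithful normal finite trace $\tau$, and give $C(\T,P)$ the product trace. For $a\in C(\T,\Mat_n(P))_+$, $\eps>0$, and all large $N$, there are projections $q_l\in\Mat_n(P)$ with
\begin{equation}\label{e:circle}
(a-\eps)_+\precsim\bigoplus_{l=1}^Nh_lq_l\ \text{ in }C(\T,P),\qquad\sum_{l=1}^N\tau(q_l)\leq Nd(a).
\end{equation}
To see this, note that $d(a)=\int_\T d(a(t))\,dt$. Pick $t_l\in I_l$ at which $d(a(t))$ is at most its mean over $I_l$, and put $q_l=\supp a(t_l)$. The trace estimate holds because no point lies in more than two arcs, and $\|a-\sum_lh_la(t_l)\|<\eps$ for large $N$.

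The next lemma is the main step.

\begin{lemma}\label{l:cyclic}
Assume that $G$ is exact and that Kleppner's condition holds. Let $\Gamma\trianglelefteq G$ have finite index, let $H\trianglelefteq\Gamma$ be infinite and amenable, and let $z\in\Gamma$ be such that $zH$ is central and of infinite order in $\Gamma/H$. Then $H$ controls $K=\langle H,z\rangle$.
\end{lemma}

\begin{proof}
Put $P=M(H)$, $u=\lambda(z)$, $\theta=\alpha_z|_P$, and $B=B(H,\Gamma)$. The finite group $G/\Gamma$ acts ergodically on $Z(M(\Gamma))$, so this algebra is finite-dimensional. The same is then true of its subalgebra $P^\Gamma\subseteq Z(P)$.

For $g\in\Gamma$ we have $\alpha_g(u)\in\U(P)u$, so $\alpha_g|_P$ commutes with $\theta$ modulo inner automorphisms. For each $k$, the largest central projection on which $\theta^k$ is inner therefore belongs to $P^\Gamma$. So does the largest central projection under which $\theta^k$ acts trivially on $Z(P)$. By Lemma~\ref{l:easy}(ii) we may replace $z$ by a power. We can thus assume that each minimal projection $e\in P^\Gamma$ is of one of three kinds:
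\begin{itemize}
\item[(1)] $\theta$ is inner on $Pe$;
\item[(2)] $\theta$ induces an aperiodic transformation of $Z(P)e$;
\item[(3)] $\theta$ is trivial on $Z(P)e$, and no positive power of $\theta$ is inner on a nonzero central summand of $Pe$.
\end{itemize}
Fix $e$, a positive matrix $a\in\Mat_n(C^*(P,u)e)$, and $\eps>0$. We will find a projection $r\in\Mat_\infty(P^\omega)$ with
\begin{equation}\label{e:goal}
(a-\eps)_+\precsim r\ \text{ in }B,\qquad\tau(r)\leq3d(a)+\eps.
\end{equation}
Summing over the finitely many $e$ and applying Lemma~\ref{l:transfer} with $b=0$ then proves the lemma.

\smallskip
\emph{Case (1).} The dual circle action on $M(K)=P\rtimes_\theta\Z$ commutes with $\Gamma$. It therefore preserves $M(K)^\Gamma\subseteq Z(M(\Gamma))$. This algebra is abelian and finite-dimensional, and $\T$ is connected, so the dual action fixes it pointwise. Hence $M(K)^\Gamma=P^\Gamma$, and $\Gamma$ acts ergodically on $M(K)e$.

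Write $ue=u_0w$, where $u_0\in\U(Pe)$ and $w$ commutes with $Pe$. Then $w$ is a central unitary of $M(K)e$, and $\tau(xw^k)=0$ for $x\in Pe$ and $k\neq0$. So $C^*(P,u)e=C^*(Pe,w)\cong C(\T,Pe)$, with the product trace. For $g\in\Gamma$ we have $\alpha_g(w)=c_gw$ with $c_g\in\U(Z(P)e)$. For a nonempty open arc $V$, put
\[
\cV_V=\{x\lambda(g):g\in\Gamma,\ x\in\Mat_n(Pe)\chi_V(c_g)\text{ a partial isometry}\}.
\]
If $f\in C(\T)$ vanishes off an arc $I$ and $v=x\lambda(g)\in\cV_V$, then $vf(w)=f(c_gw)\chi_V(c_g)v$. Hence
\begin{equation}\label{e:range}
vf(w)=\chi_{IV^{-1}}(w)\,vf(w),
\end{equation}
and this identity persists for finite sums of elements of $\cV_V$.

We claim that Lemma~\ref{l:hopf} applies to $\cV_V$ and projections in $\Mat_n(Pe)$. Let $p',q'$ be nonzero projections with central supports $e_1,e_2\in Z(P)e$. Choose nonempty open arcs $U_1,U_2$ with $U_1U_2^{-1}\subseteq V$. The central projections $e_i\chi_{U_i}(w)$ of $M(K)e$ are nonzero. By ergodicity there is $g\in\Gamma$ with
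\[
0\neq\alpha_g(e_1)\chi_{U_1}(c_gw)\,e_2\chi_{U_2}(w)\leq\alpha_g(e_1)e_2\chi_V(c_g).
\]
So some nonzero partial isometry $x\in\Mat_n(Pe)$ has $x^*x\leq\alpha_g(p')\chi_V(c_g)$ and $xx^*\leq q'$. The element $x\lambda(g)$ proves the claim.

Apply \eqref{e:circle} to $a$, with $N=3m$ large. Let $V_1,\dots,V_m$ be the open arcs of length $1/N$ centered at the $m$th roots of unity. Fix $l$. The arcs $I_lV_j^{-1}$ have length $1/m$ and are pairwise disjoint. Since $P$ is diffuse, we can write $q_l=p_1+\dots+p_m$ with projections of equal trace. By the claim there are partial isometries $v_j$, each a finite sum from $\cV_{V_j}$, such that $v_j^*v_j\leq p_j$, $v_jv_j^*\leq p_1$, and $p_0=q_l-\sum_jv_j^*v_j$ has trace less than $\eps/N$. Put
\[
y=\sum_{j=1}^mv_jh_l(w)^{1/2}.
\]
By \eqref{e:range} the summands have orthogonal ranges, so $y^*y=h_l(w)(q_l-p_0)$. Since $y=p_1y$, we obtain $h_l(w)q_l\precsim p_1\oplus p_0$ in $B$. The projection on the right has trace less than $\tau(q_l)/m+\eps/N$. Taking the direct sum over $l$ gives \eqref{e:goal}.

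\smallskip
\emph{Cases (2) and (3).} For every $m$ there are projections $f_0,\dots,f_{m-1}\in P'\cap P^\omega$ with sum $e$ and $f_j=u^jf_0u^{-j}$. In case (2) this is the classical Rokhlin lemma, applied to $Z(P)e$.

In case (3) the algebra $Pe$ has no type I summand, since an automorphism of a type I algebra that fixes the center is inner. As $H$ is amenable, $Pe$ is injective, so $Pe\cong L^\infty(X)\mathbin{\bar\otimes}R$ with $R$ the hyperfinite II$_1$ factor \cite{Connes76}. Write $\theta|_{Pe}$ as a measurable field $(\theta_x)$ of automorphisms of $R$. For almost every $x$ all positive powers of $\theta_x$ are outer, since otherwise a measurable choice of implementing unitaries would contradict (3). For such an automorphism, Connes' Rokhlin theorem \cite{Connes75} provides $m$ projections in $R'\cap R^\omega$ with sum $1$ that are permuted cyclically. Fix a $\|\cdot\|_2$-dense sequence of $m$-tuples of projections in $R$ with sum $1$. Given a finite set $F\subseteq R$ and $\eta>0$, assign to $x$ the first tuple that, up to less than $\eta$ in $\|\cdot\|_2$, commutes with $F$ and is permuted cyclically by $\theta_x$. This assignment is measurable and defines a partition of $e$ in $Pe$. Letting $F$ increase to a dense set and $\eta\to0$ gives the $f_j$.

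The row $v=(f_0,uf_0,\dots,u^{m-1}f_0)$ over $B$ satisfies $vv^*=e$ and $v^*v=1_m\otimes f_0$. So
\[
W=v\Mat_m(f_0P^\omega f_0)v^*\subseteq B
\]
is a von Neumann algebra, and each projection over $W$ is equivalent in $B$ to a projection over $P^\omega$.

Let $\eta>0$, and choose $y=\sum_{|k|\leq N}x_ku^k$ with $x_k\in\Mat_n(Pe)$ and $\|y-a^{1/2}\|<\eta$. Take $m>2N$ with $2Nn/m<\eps$, and put $f=\sum_{N\leq j<m-N}f_j$. We regard $e$ and $f$ as diagonal $n\times n$ matrices, so that $\tau(e-f)<\eps$. Since $f_0$ commutes with $P$ and
\[
x_ku^kf_j=u^{k+j}\theta^{-k-j}(x_k)f_0u^{-j},
\]
we have $yf\in\Mat_n(W)$. Let $p=\chi_{(\eta,\infty)}(|yf|)\in\Mat_n(W)$, so that $p\leq f$. Every unit vector $\xi$ in the range of $p$ has $\|y\xi\|\geq\eta$, and hence $a^{1/2}\xi\neq0$. Thus $p\wedge(1-\supp a)=0$, which gives $\tau(p)\leq d(a)$.

The projection $p'=p+e-f$ satisfies $\|a^{1/2}-yp'\|<2\eta$. For small $\eta$ it follows that $\|a-yp'y^*\|<\eps$, so $(a-\eps)_+\precsim p'$ in $B$. Since $\tau(p')\leq d(a)+\eps$, this proves \eqref{e:goal}.
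\end{proof}

Lemma~\ref{l:cyclic} needs $H$ to be infinite, so the first free abelian step is treated separately.

\begin{lemma}\label{l:base}
Assume that $G$ is exact and that Kleppner's condition holds. If $L\trianglelefteq G$ is contained in $FC(G)$ and $L\cong\Z^k$ with $k\geq1$, then $L$ has small comparison.
\end{lemma}

\begin{proof}
The centralizer $\Gamma$ of $L$ is normal and of finite index in $G$. It acts on $A(L)$ through a homomorphism $\Gamma\to\widehat L$ and the dual action. If $x\in L$ annihilates the image of $\Gamma$, then all powers of $\lambda(x)$ lie in the finite-dimensional algebra $Z(M(\Gamma))$, which forces $x=1$. So the image is dense in $\widehat L$. The average of $b\in A(L)$ over $\widehat L$ is $\tau(b)1$, and hence $A(L)$ is $\Gamma$-simple.

Let $H$ be generated by the first element of a basis of $L$. Then $A(H)\cong C(\T)$, the trace is Lebesgue measure, and $\Gamma$ acts by a dense group of rotations. Let $b\in C(\T)_+$ be strictly positive on an arc of length $\ell>0$, and let $a\in\Mat_n(C(\T))_+$ have $d(a)<\ell/4$. By \eqref{e:circle}, for large $N$ the element $(a-\eps)_+$ is subequivalent to a direct sum of at most $N\ell/4$ functions $h_l$, with repetitions allowed. For large $N$ the given arc contains at least $N\ell/4$ disjoint open arcs of length $3/N$, and $\Gamma$ can rotate any $h_l$ into any of them. Thus $(a-\eps)_+\precsim b$, and $H$ has small comparison.

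Adjoining the other basis elements one at a time, we see from Lemma~\ref{l:cyclic} that $H$ controls $L$. Now apply Lemma~\ref{l:below}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fc}]
Since $A$ is simple, Kleppner's condition holds and $A(L)$ is $G$-simple for every $L\trianglelefteq G$. Let $F$ be the FC-hypercenter. By Lemma~\ref{l:easy}(i) and Zorn's lemma, there is a maximal subgroup $N\leq F$ that is normal in $G$ and has comparison. Suppose that $N\neq F$.

The least $\beta$ with $F_\beta\not\subseteq N$ is a successor, so $F/N$ contains a nontrivial element of $FC(G/N)$. Its normal closure is a finitely generated subgroup of $FC(G/N)$. The center of such a group has finite index, so the group has a characteristic free abelian subgroup of finite index and finite rank. We thus find $L\trianglelefteq G$ with $N\subsetneq L\subseteq F$ such that $L/N\subseteq FC(G/N)$, and $L/N$ is finite or isomorphic to some $\Z^k$. We show that $L$ has comparison, contrary to the maximality of $N$. By Lemma~\ref{l:upgrade} we may assume that $L$ is infinite, and it suffices to prove small comparison.

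Suppose that $N$ is infinite. Then $N$ controls $L$. For finite $L/N$ this is Lemma~\ref{l:easy}(ii). For $L/N\cong\Z^k$ we apply Lemma~\ref{l:cyclic} $k$ times, with $\Gamma$ the kernel of the action of $G$ on $L/N$. Lemma~\ref{l:below}(a), applied with $\Gamma=G$, now gives small comparison for $L$.

Suppose that $N$ is finite. Then $L$ is a finitely generated infinite subgroup of $FC(G)$, so it has a characteristic free abelian subgroup $L_0$ of finite index. By Lemma~\ref{l:base} the group $L_0$ has small comparison, and Lemmas~\ref{l:easy}(ii) and~\ref{l:below}(a) pass this on to $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A selfless algebra is simple, so (i) implies (ii). Assume (ii). Then $A$ is simple with a unique tracial state, and it has strict comparison by Proposition~\ref{p:fc}. Theorem~\ref{t:robert} gives (i). Since $A$ is also separable, nuclear, and infinite-dimensional, it is $\Zst$-stable by \cite{MS} and has nuclear dimension at most one by \cite{CETWW}. (Selflessness can also be deduced from $\Zst$-stability, by \cite[Theorem~3]{Ozawa}.) The nuclear dimension is zero exactly when $A$ is AF.

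Let $G$ be hypercentral, and hence locally nilpotent. If $G$ is torsion, then it is locally finite and $A$ is AF. Otherwise the quotient $G_0$ of $G$ by its torsion subgroup is nontrivial, torsion-free, and hypercentral. Either $G_0$ is abelian, or it has a noncentral element $x$ in its second center, in which case $g\mapsto[x,g]$ is a nontrivial homomorphism into the center. In both cases we obtain a nonzero homomorphism $\nu\colon G\to\R$. Let $\partial$ be the generator of the trace-preserving flow $\lambda(g)\mapsto e^{it\nu(g)}\lambda(g)$. The formula $[v]\mapsto\tau(v^*\partial v)$, for smooth unitaries $v$, defines a homomorphism on $K_1(A)$ \cite{Connes81}. It sends $[\lambda(g)]$ to $i\nu(g)$. So $K_1(A)\neq0$ and $A$ is not AF, as in the abelian case \cite[Lemma~3.2]{Omland}.
\end{proof}

\section{Extensions by exact groups}\label{sec:ext}

We use the following form of \cite[Theorem~0.1(a)]{Popa}. Let $\cP$ be a von Neumann subalgebra of a II$_1$ factor $\cM$, put $\cN=\cP'\cap\cM$, and let $E$ be the trace-preserving expectation of $\cM^\omega$ onto $\cN^\omega$. Suppose that there are unitaries $w_k\in\cP$ with
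\begin{equation}\label{e:popa}
\|E(xw_ky)\|_2\to0\qquad(x,y\in\cM).
\end{equation}
Then for every $\|\cdot\|_2$-separable subspace $X\subseteq\ker E$ there is a diffuse abelian von Neumann subalgebra $D\subseteq\cP^\omega$ such that $E(x_0a_1x_1\cdots a_kx_k)=0$ whenever $k\geq1$, the $a_i\in D$ have trace zero, $x_1,\dots,x_{k-1}\in X$, and $x_0,x_k\in X\cup\{1\}$.

\begin{lemma}\label{l:free}
Let $\cM$ be a II$_1$ factor with separable predual, and let $\cP$ be a von Neumann subalgebra of type II$_1$ whose normalizer generates $\cM$. Put $\cN=\cP'\cap\cM$. For every $m$ there are standard semicircular elements $s_1,\dots,s_m\in\cP^\omega$ such that $\cM$ and the algebras $W^*(\cN,s_i)\cong\cN\mathbin{\bar\otimes}W^*(s_i)$ are free with amalgamation over $\cN$.
\end{lemma}

\begin{proof}
On $\cP$ the expectation $E$ is the center-valued trace. Let $w$ be a Haar unitary in a unital copy of the hyperfinite II$_1$ factor in $\cP$. Then $E(w^k)=0$ for $k\neq0$, so the spaces $w^{-k}L^2(\cN)$ are pairwise orthogonal. Bessel's inequality gives $\|E(w^ky)\|_2\to0$ for all $y\in\cM$. If $v$ is a unitary normalizing $\cP$, then $E(vw^ky)=vE(w^kyv)v^*$. Such unitaries span a $\|\cdot\|_2$-dense subspace of $\cM$, so \eqref{e:popa} holds.

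Suppose that $s_1,\dots,s_j$ have been chosen, and that $\cM_j=W^*(\cM,s_1,\dots,s_j)$ satisfies $E(\cM_j)=\cN$. Apply Popa's theorem to the $\cN$-bimodule $X=\cM_j\cap\ker E$, and choose a standard semicircular element $s_{j+1}\in D$. It commutes with $\cN$, and $E|_D=\tau$. Hence $\cM_j$ and $\cN\mathbin{\bar\otimes}W^*(s_{j+1})$ are free over $\cN$, and $E(\cM_{j+1})=\cN$.
\end{proof}

Such a family has a Fock model \cite{Shlyakhtenko}. That is, $(\cM,s_1,\dots,s_m)$ has the same joint moments as $(\cM,\ell_1+\ell_1^*,\dots,\ell_m+\ell_m^*)$ in the vacuum state, where the creation operators satisfy
\[
\ell_i^*x\ell_j=\delta_{ij}E(x)\qquad(x\in\cM).
\]
The trace on $\cM^\omega$ is faithful, so the norm of a polynomial in $\cM$ and the $s_i$ is at most its norm in this model.

\begin{proposition}[Control by a normal subgroup]\label{p:control}
Let $A$ be simple with a unique tracial state. If $H\trianglelefteq G$, the quotient $G/H$ is exact, and $M(H)$ is of type II$_1$, then $H$ controls $G$.
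\end{proposition}

\begin{proof}
Let $a\in\Mat_n(A)_+$ be nonzero and $\eps>0$, and put $t=50d(a)/n$. If $t\geq1$, then $a\precsim1_n$ and $d(1_n)\leq50d(a)$. Assume that $t<1$. Put $\cM=\Mat_n(M)$ and $\cP=\Mat_n(M(H))$, and choose a projection $q\in\cP$ with center-valued trace $t$. Thus $E(q)=t1$ and $\tau(q)=50d(a)$.

The element $c=\min(a/\eps,1)$ has $\tau(c)\leq d(a)$. Being simple with a unique tracial state, $\Mat_n(A)$ has the Dixmier property \cite{HZ}. So it contains unitaries $u_1,\dots,u_m$ with
\[
\frac1m\sum_iu_icu_i^*\leq\frac{2d(a)}n=\frac t{25}.
\]
Take $s_1,\dots,s_m$ from Lemma~\ref{l:free} and put
\[
y=m^{-1/2}\sum_iqs_iu_ic^{1/2}\in\Mat_n(B(H,G)).
\]
In the Fock model $y$ becomes $X+Y$, where $X$ collects the terms with $\ell_i$ and $Y$ those with $\ell_i^*$. We compute
\[
X^*X=tc,\qquad YY^*=qE\Big(\frac1m\sum_iu_icu_i^*\Big)q\leq\frac t{25}.
\]
Therefore $\|y^*y-tc\|\leq2t/5+t/25<t/2$. Since $y=qy$, we get
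\[
(a-\eps)_+\precsim(c-\tfrac12)_+\precsim y^*y\precsim q\quad\text{in }B(H,G).
\]
By Lemma~\ref{l:transfer}, $H$ controls $G$ with constant $50$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ext}]
By Theorem~\ref{t:robert} we only have to prove strict comparison, assuming that $A$ is simple with a unique tracial state. In case (a) the group $G$ is exact, so $H$ has comparison by Proposition~\ref{p:fc}. In case (b) it has comparison by Theorem~\ref{t:robert}.

In both cases $A(H)$ is $G$-simple and not subhomogeneous. For each $k$, the common kernel of its irreducible representations of dimension at most $k$ is a nonzero invariant ideal, and so is all of $A(H)$. Thus $A(H)$ has no nonzero finite-dimensional representation, and $M(H)$ is of type II$_1$. By Proposition~\ref{p:control} and Lemma~\ref{l:below}(b) with $L=\Gamma=G$, the group $G$ has small comparison. By Lemma~\ref{l:upgrade} it has comparison.
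\end{proof}

Simple untwisted reduced group $C^*$-algebras have a unique tracial state \cite{BKKO}, so we obtain the following permanence property.

\begin{corollary}\label{c:untwisted}
Let $G$ be a countable $C^*$-simple group. If $G$ has a normal subgroup $H$ such that $\Cr(H)$ is selfless and $G/H$ is exact, then $\Cr(G)$ is selfless.
\end{corollary}

\section{Selfless inclusions}\label{sec:incl}

We quote the last step in the proof of \cite[Theorem~1.1]{RobertSC}, called Part~III there. Let $A$ be simple with a unique tracial state and strict comparison. Let $S=A\star C([-2,2])$, where the second factor is generated by a standard semicircular element $s$. Put
\[
\mathcal D=\{f\in C([0,1],S):f(0)\in A\},
\]
and let $t\in\mathcal D$ be the identity function. Suppose that $\Theta\colon\mathcal D\to A_\omega$ is a unital $*$-homomorphism fixing $A$, and that $r\in A_\omega$ satisfies
\begin{equation}\label{e:repair}
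r^*\Theta(f)r=\tau(f(1))\,\Theta(1-t^2)\qquad(f\in\mathcal D).
\end{equation}
Then there is a $*$-homomorphism $S\to A_\omega$ that fixes $A$ and sends $s$ to $\Theta(ts)+r+r^*$. We follow Robert's construction of $\Theta$ and $r$, using \eqref{e:exact} to keep $\Theta(ts)$ and $r$ inside $A(H)_\omega$.

\begin{proof}[Proof of Theorem~\ref{t:incl}]
By \cite[Theorem~6.2]{BOIrr}, all intermediate $C^*$-algebras of $A(H)\subseteq A$ are simple if and only if $A(H)$ is simple and the relative Kleppner condition holds. The intermediate algebras of a selfless inclusion are selfless \cite[Theorem~2.5]{HKEPR}. This gives necessity, as in \cite{Omland}.

Conversely, assume that $A(H)$ is selfless and that the relative Kleppner condition holds. Since $A(H)$ has a unique tracial state, the same theorem of \cite{BOIrr} gives the relative Dixmier property. So $A$ is simple with a unique tracial state, and it has strict comparison by Theorem~\ref{t:ext}. As $M(H)'\cap M=\C$, Lemma~\ref{l:free} gives semicircular elements $s,s'\in M(H)^\omega$ such that $M$, $s$, and $s'$ are free. We identify $S$ with $C^*(A,s)\subseteq B(H,G)$.

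Use the notation of \eqref{e:exact} with $K=G$, and let $\rho\colon\widetilde B\to A_\omega$ be induced by the maps $\rho_k$. Lift $s$ to a self-adjoint $\tilde s\in\ell^\infty(\N,A(H))$, and put $\widetilde S=C^*(A,\tilde s)\subseteq\widetilde B$. By \eqref{e:exact}, an approximate unit of $J$ is one for $\ker\pi$. Taking convex combinations, we can make it quasicentral in $\widetilde B$. Kirchberg's $\eps$-test \cite[Lemma~3.1]{KR} then gives a positive contraction $w\in J$ such that $\rho(w)$ commutes with $\rho(\widetilde S)$ and acts as a unit on $\rho(\widetilde S\cap\ker\pi)$. The $*$-homomorphism
\[
C([0,1])\otimes\widetilde S\to A_\omega,\qquad f\otimes x\mapsto f(1-\rho(w))\rho(x),
\]
vanishes on $C_0((0,1])\otimes(\widetilde S\cap\ker\pi)$. Its restriction to the functions with value in $A$ at $0$ therefore induces $\Theta\colon\mathcal D\to A_\omega$ fixing $A$. We have $\Theta(ts)=\rho((1-w)\tilde s)\in A(H)_\omega$, and $\Theta(1-t^2)=\rho(b)$ with $b=(b_k)=2w-w^2\in J$.

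Polynomials are dense in $\mathcal D$. By the $\eps$-test, \eqref{e:repair} has a solution in $A(H)_\omega$ once we show the following. Given $\eps\in(0,1)$ and finitely many polynomials $f_i\in\mathcal D$ with $\tau(f_i(1))=0$, some contraction $r\in A(H)_\omega$ satisfies
\begin{equation}\label{e:approx}
\|r^*r-\rho(b)\|\leq3\eps,\qquad\|r^*\Theta(f_i)r\|\leq\eps.
\end{equation}
Since $w\in J$, we can write $\Theta(f_i)=\rho(x_i)$ with $x_i\in\widetilde B$ and $\pi(x_i)=f_i(1)$.

For a spectral projection $q$ of $s'$ and $x\in S$ of trace zero, we have $\|qxq\|\leq2\|x\|\tau(q)^{1/2}$. Indeed, in the free product Hilbert space let $\Pi$ project onto the words beginning with a letter from $W^*(s')$. Then $\Pi x\Pi=0$ and $\|(1-\Pi)q\|^2=\tau(q)$. So we can choose $q\neq0$ with $\|qf_i(1)q\|<\eps$ for all $i$. Lift $q$ to a positive contraction in $\ell^\infty(\N,A(H))$, and multiply the lift on the right by $1-w'$, with $w'$ far out in an approximate unit of $J$. This gives a contraction $c=(c_k)$ with $\pi(c)=q$ and $\|c^*x_ic\|<\eps$.

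Along $\omega$, the trace of $h_k=(c_k^*c_k-1+\eps)_+$ tends to $\eps\tau(q)>0$, while $d((b_k-\eps)_+)$ tends to zero. For $\omega$-almost all $k$, strict comparison in $A(H)$ thus gives $v_k\in\overline{h_kA(H)}$ with $v_k^*v_k=(b_k-2\eps)_+$. The element $r=(c_kv_k)_k$ satisfies \eqref{e:approx}.

We obtain a $*$-homomorphism $S\to A_\omega$ that fixes $A$ and sends $s$ to $\Theta(ts)+r+r^*\in A(H)_\omega$, where now $r$ solves \eqref{e:repair}. This element differs from $\rho(\tilde s)$ by an element of $\rho(J)$. Hence the homomorphism preserves the trace and is injective.
\end{proof}

The relative Kleppner condition contains Kleppner's condition for $H$. So Theorems~\ref{t:main} and~\ref{t:incl} combine as follows.

\begin{corollary}\label{c:incl}
Let $H$ be an infinite FC-hypercentral normal subgroup of a countable exact group $G$. Then $\Cr(H,\sigma)\subseteq\Cr(G,\sigma)$ is a selfless inclusion if and only if the relative Kleppner condition holds.
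\end{corollary}

\section{Examples and scope}\label{sec:examples}

\begin{example}[Translations of polynomials]
Let $\Q$ act on $\Q[t]$ by translation, and let $G$ be the quotient of $\Q[t]\rtimes\Q$ by the central subgroup of constants. Thus $G=t\Q[t]\times\Q$ as a set, with
\[
(f,r)(g,s)=\big(f+g(\,\cdot+r)-g(r),\,r+s\big).
\]
The central extension defines the cocycle $\sigma((f,r),(g,s))=e^{2\pi ig(r)}$. The group $G$ is torsion-free, and it is hypercentral because commutators lower degrees. It is generated by divisible subgroups, so it has no proper subgroup of finite index. Hence $FC(G)$ is the center $\{(ct,0):c\in\Q\}$. For $c\neq0$ and $r=1/(2c)$ we have
\[
\sigma((0,r),(ct,0))=-1,\qquad\sigma((ct,0),(0,r))=1.
\]
So Kleppner's condition holds, and $\Cr(G,\sigma)$ is selfless with nuclear dimension one. The same applies to the nilpotent subgroups given by $\deg f\leq k$, for $k\geq2$.

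None of these groups is covered by \cite[Theorem~1]{Omland}, and no finitely generated subgroup $K$ gives a $\Zst$-stable algebra. Indeed, the unitaries attached to a finite generating set of $K$ generate a finitely generated nilpotent group. Its scalars are roots of unity and so form a finite group. By residual finiteness they embed in a finite quotient, and induction from the scalars gives a finite-dimensional representation of $\Cr(K,\sigma)$.
\end{example}

\begin{example}[Symplectic actions on noncommutative tori]
Let $\Omega$ be the standard symplectic form on $H=\Z^{2n}$, let $\theta$ be irrational, and let $\Lambda$ be any subgroup of the exact group $\mathrm{Sp}(2n,\Z)$. On $G=H\rtimes\Lambda$ put $\sigma((x,g),(y,h))=e^{\pi i\theta\Omega(x,gy)}$. Kleppner's condition holds on $H$. For $g\neq1$ the $H$-conjugates $(x+(1-g)y,g)$ of $(x,g)$ form an infinite set. By Corollary~\ref{c:incl}, the inclusion of the noncommutative torus $\Cr(H,\sigma)$ in $\Cr(H,\sigma)\rtimes_r\Lambda$ is selfless for every $\Lambda$, amenable or not.
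\end{example}

\begin{remark}[Scope]
We do not know whether uniqueness of the tracial state implies selflessness for every countably infinite amenable group. By Theorems~\ref{t:main} and~\ref{t:ext}, the FC-hypercenter of a counterexample would be a proper subgroup with subhomogeneous twisted group $C^*$-algebra, and no normal subgroup would have a selfless twisted group $C^*$-algebra. Exactness enters our proofs only through \eqref{e:exact}. We do not know whether it can be omitted from Theorems~\ref{t:ext} and~\ref{t:incl}.
\end{remark}

\end{document}
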